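\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\area}{area}

\title{Link surgery and the Thurston norm without foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the exterior of a $2$-component link with nonzero linking number in a rational homology sphere, and suppose that its Thurston norm is nondegenerate. Miller's finiteness theorem says that, outside finitely many primitive classes, a norm-minimizing surface in $X$ is still norm-minimizing once both boundary tori are filled along its boundary. We give a short cut-and-paste proof, in full generality and with an explicit bound. Miller derives finiteness from the assertion that an exceptional class of genus at least two has the least genus in its face. We show by an example that this assertion is false as stated, and we prove it for faces of determinant one when the link components are nullhomologous.
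\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Thurston norm} $x$ of a $3$-manifold \cite{thurston} records the least complexity of a surface in each second homology class. We are concerned with its behavior when the whole boundary of a link exterior is filled.

Throughout, $L=L_1\sqcup L_2$ is a link in a rational homology sphere $Y$ with $\lk:=\lk(L_1,L_2)\ne0$. Its exterior $X$ has boundary tori $P_1,P_2$, and $x$ is assumed nondegenerate on $H_2(X,\partial X;\R)$. Given a norm-minimizing surface $S\subset X$, fill $P_1$ and $P_2$ along the slopes of $\partial S$ to get $\wh X$, and cap off $S$ with meridian disks to get $\wh S$. A primitive class $[S]$ is \emph{exceptional} if $\wh S$ is not norm-minimizing in $\wh X$.

Call $\rho,\tau$ an \emph{additive basis} if they form a basis of $H_2(X,\partial X;\Z)$ and $x(\rho+\tau)=x(\rho)+x(\tau)$. Let $m$ be the absolute value of the intersection number of $\partial\rho$ and $\partial\tau$ on $P_1$. It does not depend on the basis, and it equals $|\lk|$ if $L_1$ and $L_2$ are nullhomologous.

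\begin{theorem}\label{thm:finite}
Only finitely many primitive classes are exceptional. More precisely, let $\rho,\tau$ be an additive basis, and let $a,b$ be coprime positive integers with $\max(a,b)>4m$. If $S$ is norm-minimizing and $[S]=a\rho+b\tau$, then $\wh S$ is norm-minimizing and has genus at least two.
\end{theorem}

The first sentence is Miller's theorem \cite[Theorem 1.4]{miller}, the result announced in her abstract. (All our references are to the version of June 2019.) Her proof starts from a taut foliation given by Gabai's existence theorem, changes its holonomy along product disks and annuli, and runs through several cases. Ours has two steps. First, $\wh S$ is norm-minimizing unless some component of a product region around $\partial S$ lies in a disk of $\wh S$. Second, when $a$ or $b$ is large, an Euler characteristic count shows that no such disk exists. The only outside input is the basic theory of the norm.

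Miller deduces finiteness from her first-stated result \cite[Theorem 1.1]{miller}. It asserts that if an exceptional class $\alpha$ lies in the open cone $C$ over a face of the unit ball, then either $g(\alpha)=1$ or $g(\alpha)\le g(\beta)$ for all integral $\beta\in C$. Here $g$ is the genus of a norm-minimizing representative. We do not prove this assertion in its stated generality, because it is false.

\begin{theorem}\label{thm:example}
There is a link as above, with $Y$ an integer homology sphere and $|\lk|=1$, and there are primitive classes $\alpha,\beta$ in the open cone over one face, such that $\alpha$ is exceptional, $g(\alpha)=5$ and $g(\beta)=4$.
\end{theorem}

The face in this example has determinant three. For determinant one we recover the assertion, under a hypothesis that is automatic in integer homology spheres.

\begin{theorem}\label{thm:genus}
Suppose that $L_1$ and $L_2$ are nullhomologous. Let $C$ be the open cone spanned by an additive basis, and let $\alpha\in C$ be exceptional. Then $g(\alpha)=1$, or $g(\alpha)\le g(\beta)$ for all integral $\beta\in C$. In particular, the exceptional classes in $C$ all have the same genus.
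\end{theorem}

The model for these results is Gabai's theorem that a minimal genus Seifert surface in $S^3$ stays norm-minimizing after zero surgery \cite{gabai3}. Fillings of a single torus were treated by Gabai \cite{gabai2}, Sela \cite{sela}, and Baker and Taylor \cite{baker}; see also Cigna \cite{cigna}. We do not discuss links of more than two components.

Several of our ingredients are borrowed. The use of the product disks created by a cut-and-paste sum comes from an argument of Gabai presented in \cite[Section 3]{miller}. The obstruction in Lemma~\ref{lem:fill} corresponds to the last case of Miller's analysis, and the graph in Section~\ref{sec:genus} is her fat-vertex graph. Agol and Zhang \cite{agol} study the same splitting into a product part and a part that is constant over a face. What we add is the count of Section~\ref{sec:proof}, which bypasses the minimal genus assertion, the treatment of closed double curves in Section~\ref{sec:genus}, and the example.

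Our example contains an essential torus, which suggests the following.

\begin{question}
Does the minimal genus assertion hold when $X$ is hyperbolic, or when $Y=S^3$?
\end{question}

\subsection*{Organization}
\begin{itemize}[label={},leftmargin=*]
\item {\bf Section~\ref{sec:norm}:} We fix conventions for the norm.
\item {\bf Section~\ref{sec:sutured}:} We give a criterion for $\wh S$ to be norm-minimizing.
\item {\bf Section~\ref{sec:sums}:} We describe a cut-and-paste sum and its product region.
\item {\bf Section~\ref{sec:proof}:} We prove Theorem~\ref{thm:finite}.
\item {\bf Sections~\ref{sec:genus} and~\ref{sec:example}:} We prove Theorems~\ref{thm:genus} and~\ref{thm:example}, neither of which is needed for Theorem~\ref{thm:finite}.
\end{itemize}

\section{The Thurston norm}\label{sec:norm}

For a compact oriented surface $F$, let $\chi^+(F)$ be the sum of $\max(0,-\chi)$ over its components. The norm of an integral class is the least $\chi^+$ of an embedded representative. Thurston \cite{thurston} showed that this extends to a seminorm, that its unit ball is a rational polyhedron, and that a fiber of a fibration over $S^1$ realizes the norm. Surgering a surface along a disk never increases $\chi^+$.

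As in \cite{miller}, a \emph{norm-minimizing} surface realizes the norm, has no nullhomologous union of components, and has coherently oriented boundary on each torus. (There, a torus homologous to a sphere is also excluded. This will play no role.)

Put $\Lambda=H_2(X,\partial X;\Z)\cong H^1(X;\Z)\cong\Z^2$. Since $\lk\neq0$, the map $H_1(P_i;\Q)\to H_1(X;\Q)$ is onto. Dually, each boundary map $\partial_i\colon\Lambda\to H_1(P_i;\Z)$ is injective. Write $d_i(\alpha)$ for the divisibility of $\partial_i\alpha$.

Let $S$ be norm-minimizing in a primitive class $\alpha$. By injectivity of $\partial_i$, each component of $S$ has boundary and represents a positive multiple of $\alpha$. So $S$ is connected, has $d_i(\alpha)$ boundary curves on $P_i$, and satisfies
\begin{equation}\label{eq:genus}
2g(\alpha)-2=x(\alpha)-d_1(\alpha)-d_2(\alpha).
\end{equation}
In particular, whether $\wh S$ is norm-minimizing depends only on $\alpha$. Following \cite{miller}, we use \eqref{eq:genus} to define $g$ on nonprimitive classes.

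If $\rho,\tau$ is an additive basis, then $x$ is linear on the cone they span, by convexity. For $\alpha=a\rho+b\tau$ with $a,b$ coprime, $\partial_i\alpha$ has intersection numbers $\pm am$ and $\pm bm$ with $\partial_i\tau$ and $\partial_i\rho$. (The number $m$ is the same on both tori, as the total intersection number on $\partial X$ vanishes.) Hence
\begin{equation}\label{eq:div}
d_i(\alpha)\text{ divides }m.
\end{equation}

\section{Sutured manifolds and products}\label{sec:sutured}

Let $N$ be a compact connected oriented $3$-manifold whose boundary is a possibly empty union of tori. Let $S\subset N$ be a connected nonseparating oriented surface with coherently oriented essential boundary, possibly empty, and with $\chi(S)<0$. Cutting along $S$ gives the complementary sutured manifold $N|S$. Its \emph{bottom} $S_-$ and \emph{top} $S_+$ are the copies of $S$ along which the normal points in and out, respectively.

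\begin{definition}
A \emph{cross-section} is a properly embedded surface in $N|S$, disjoint from $S_\pm$, which is the frontier of a compact region containing $S_+$ and missing $S_-$. It is homologous to $S$ in $N$.
\end{definition}

The first lemma is well known in sutured manifold theory \cite{gabai1,scharlemann}. We include a direct proof.

\begin{lemma}\label{lem:cross}
If every cross-section has $\chi^+\ge\chi^+(S)$, then $S$ is norm-minimizing.
\end{lemma}

\begin{proof}
The surface $S$ is incompressible, since compressing a parallel copy would give a cross-section with smaller $\chi^+$.

Let $F$ be homologous to $S$. After capping inessential boundary curves we can isotope $\partial F$ off $\partial S$. Surger $F$ along innermost disks of $S$ until every circle of $F\cap S$ is essential in $S$. By incompressibility, none then bounds a disk in $F$ either. So cutting $F$ and $S$ along these circles creates no disks, and $\chi^+$ is additive when the parts are glued along these circles in any way.

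Since $[F]=[S]$, there is a locally constant integer function $h$ on $(N|S)\setminus F$ which increases by one across $F$ and satisfies $h(p_+)=h(p_-)+1$, where $p_\pm\in S_\pm$ are the copies of $p\in S$. Let $F_k$ be the part of $F$ across which $h$ goes from $k-1$ to $k$, and let $S_k=\{p: h(p_+)=k\}$.

To the region $\{h\ge k\}$ add a thin collar of $S_+$, and remove a thin collar of $S_-$. The frontier of the result is a cross-section. It consists of $F_k$ together with copies of $\{p:h(p_+)<k\}$ and $\{p:h(p_-)\ge k\}$, and these two sets partition $S\setminus S_k$. Therefore
\[\chi^+(F_k)+\chi^+(S)-\chi^+(S_k)\ge\chi^+(S).\]
Summing $\chi^+(F_k)\ge\chi^+(S_k)$ over $k$ gives $\chi^+(F)\ge\chi^+(S)$.
\end{proof}

Now let $S\subset X$ be connected and norm-minimizing. A \emph{product region} is an embedding of $W\times I$ in $X|S$, where $W\subset S$ is a compact neighborhood of $\partial S$ each of whose components meets $\partial S$. We require that $W\times0=W\subset S_-$, that $W\times1\subset S_+$, that the rest misses $S_\pm$, and that $\partial S\times I$ is $\partial X$ cut along $\partial S$. Write $\wh W\subset\wh S$ for $W$ together with the capping disks. The product extends over the filling solid tori to $\wh W\times I\subset\wh X|\wh S$.

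The next lemma is a variant of Gabai's lemma on product annuli \cite[Lemma 3.12]{gabai1}.

\begin{lemma}\label{lem:fill}
Suppose that $g(S)\ge2$ and that $\wh S$ is not norm-minimizing. Then for any product region $W\times I$, some component of $\wh W$ lies in a disk $\Delta\subset\wh S$ bounded by one of its boundary curves.
\end{lemma}

\begin{proof}
Suppose there is no such disk. Then each component of $\wh W$ contains a simple closed curve that is essential in $\wh S$: either a boundary curve is essential, or the component has the full genus of $\wh S$. Shrink each component to an annulus around this curve which still contains its caps. Now $Z=\wh W\times I$ is a union of solid tori, and $\chi^+(W)=|\partial S|$.

Let $F$ be a cross-section of $\wh X|\wh S$, the frontier of a region $B$. Surger and isotope $F$ so that it meets the annuli $\partial\wh W\times I$ in horizontal core circles. Such a circle bounds no disk in $Z$. It bounds no disk outside $Z$ either, because that disk would lie in $X|S$ and give a compression of $S$, lowering $\chi^+(S)$. Hence $\chi^+(F\setminus Z)\le\chi^+(F)$.

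Replace $B\cap Z$ by $\wh W\times[\frac12,1]$. The new frontier consists of $F\setminus Z$, some annuli in $\partial\wh W\times I$, and $\wh W\times\frac12$. Its intersection with $X$ is a cross-section of $X|S$. As $S$ is norm-minimizing,
\[\chi^+(S)\le\chi^+(F\setminus Z)+\chi^+(W)\le\chi^+(F)+|\partial S|.\]
This says that $\chi^+(\wh S)\le\chi^+(F)$. By Lemma~\ref{lem:cross}, $\wh S$ is norm-minimizing, a contradiction.
\end{proof}

\section{Cut-and-paste sums}\label{sec:sums}

Fix an additive basis $\rho,\tau$. Choose transverse norm-minimizing representatives $R,T$ with straight boundary curves on $P_1$ and $P_2$, and with as few circles of intersection as possible.

No such circle bounds a disk in $R$ or $T$. Otherwise we could surger the other surface along an innermost disk, discard closed components, and have fewer circles. The points of $\partial R\cap\partial T$ have one sign on $P_1$ and the opposite sign on $P_2$. So $R\cap T$ contains exactly $m$ arcs, each running from $P_1$ to $P_2$. The components of $R$ and $T$ cut along $R\cap T$ are called \emph{pieces}.

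\begin{construction}\label{con:sum}
Using a partition of unity, choose a vector field that is positively transverse to $R$ and $T$, tangent to $\partial X$, and constant on each $P_i$. Let $a,b$ be coprime positive integers. Flowing for short, equally spaced times produces successive parallel copies $R_1,\dots,R_a$ of $R$ and $T_1,\dots,T_b$ of $T$. Let $\Sigma$ be their oriented cut-and-paste sum, taken transverse to the flow. It represents $\alpha=a\rho+b\tau$.

Each double curve leaves two \emph{seams} in $\Sigma$, a lower and an upper one, and the flow carries the lower to the upper. The seams cut $\Sigma$ into \emph{tiles}. These are $a$ copies of each piece of $R$, $b$ copies of each piece of $T$, and thin rectangles and annuli running between consecutive parallel sheets.
\end{construction}

For a surface $Q$ obtained by cutting along arcs and circles, call the cutting arcs in $\partial Q$ its \emph{sides}, and the arcs of $\partial Q\cap\partial X$ its \emph{edges}. If $Q$ has $s$ sides, put
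\[\area(Q)=s/2-\chi(Q).\]
This is the usual combinatorial area (compare the index in \cite{scharlemann}). It is additive under gluing along sides and circles. A connected surface has negative area only if it is a disk with at most one side.

Since sides join $P_1$ to $P_2$, a piece has an even number of sides, and no piece is a disk without sides. So every tile has nonnegative area. It follows that \emph{no circle seam bounds a disk in $\Sigma$}, and that $\Sigma$ has no sphere or disk components. Thus
\[\chi^+(\Sigma)=ax(\rho)+bx(\tau)=x(\alpha).\]
The curves of $\partial\Sigma$ are positively transverse to a linear flow, so they are essential and coherently oriented. Closed components of $\Sigma$ are nullhomologous, and hence are tori. Discarding them leaves a norm-minimizing surface $S$ in the class $\alpha$.

Let $\mathcal U\subset\Sigma$ be the open set of points whose forward orbit meets $\Sigma$ again. It contains $\partial S$, the lower seams, and the tiles coming from $R_1,\dots,R_{a-1}$. Let $W\subset\mathcal U$ be a compact neighborhood of $\partial S$ each of whose components meets $\partial S$. The first return map embeds $W$ in $\Sigma$. The image lies in $S$, since each of its components meets $\partial S$. So \emph{the orbit segments from $W$ to their first return form a product region $W\times I$}.

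\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The cone over a face of the unit ball is rational, so it can be subdivided into finitely many cones spanned by bases of $\Lambda$. These bases are additive. Hence the second assertion of the theorem implies the first.

By symmetry assume $a>4m$, and take $S$ from Construction~\ref{con:sum}. By \eqref{eq:genus} and \eqref{eq:div}, $2g(S)-2\ge a+b-2m>0$, so $g(S)\ge 2$.

Some piece $Q$ of $R$ meets $\partial X$ and is not a rectangle (a disk with two sides). Otherwise the connected surface $R$ would be a union of rectangles, and $x(\rho)$ would be zero. Say $Q$ has $s$ sides. Then it has $s$ edges, lying on both $P_1$ and $P_2$. Either $\chi(Q)\le0$, or $Q$ is a disk with $s\ge4$. In both cases
\begin{equation}\label{eq:area}
\area(Q)\ge s/4.
\end{equation}

Let $Q_1,\dots,Q_{a-1}\subset S$ be the copies of $Q$ in $R_1,\dots,R_{a-1}$. The copies of one edge of $Q$ on $P_i$ are crossed consecutively by an orbit, and an orbit crosses the $d_i\le m$ curves of $\partial S\cap P_i$ in cyclic order. As $a-1\ge4m$, \emph{every component of $\partial S$ contains at least four edges of the $Q_j$}.

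Let $W\subset\mathcal U$ be a regular neighborhood of $\partial S\cup Q_1\cup\dots\cup Q_{a-1}$, and suppose that $\wh S$ is not norm-minimizing. Lemma~\ref{lem:fill} gives a disk $\Delta\subset\wh S$, with $\partial\Delta\subset\partial\wh W$, containing $k\ge1$ caps. The planar surface $\Delta\cap S$ has area $k-1$.

On the other hand, every $Q_j$ adjacent to one of these caps lies in $\Delta$. Together these tiles have at least $4k$ edges, so by \eqref{eq:area} their total area is at least $k$. The rest of $\Delta\cap S$ has nonnegative area. Indeed, none of its components is a disk with one side, since sides join $P_1$ to $P_2$, and none is a disk without sides, since no circle seam bounds a disk. Thus $k-1\ge k$, which is absurd.
\end{proof}

\begin{corollary}
If $n$ cones spanned by additive bases tile the plane, then there are at most $n(16m^2+1)$ exceptional classes. At most this many surgeries on $L$ yield $S^1\times S^2$.
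\end{corollary}

\begin{proof}
There are $n$ spanning classes, and each cone has at most $16m^2$ pairs with $1\le a,b\le4m$. A surgery with positive first Betti number is the filling along $\partial\alpha$ for some primitive $\alpha$. If $\alpha$ is not among the classes just counted, then the filled manifold has a class of positive norm.
\end{proof}

\section{Classes of minimal genus}\label{sec:genus}

In this section $L_1$ and $L_2$ are nullhomologous. Then a class in $\Lambda$ is determined by its values on the two meridians, and every pair of integers occurs. For primitive $\alpha$ these values are coprime, and $d_i(\alpha)$ divides the $i$th one. So $d_1(\alpha)$ and $d_2(\alpha)$ are coprime.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Apply Construction~\ref{con:sum} to any primitive class $a\rho+b\tau\in C$. Let $\Gamma\subset S$ be the union of $\partial S$ and the lower arc seams.

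We first check that $\Gamma$ is connected. Lower and upper seams alternate along each curve of $\partial S$, and the flow carries the lower endpoints on one curve to the upper endpoints on the next. So the $abm$ lower endpoints on $P_i$ are divided equally among its $d_i$ curves. If a component of $\Gamma$ contains $k_i$ curves on $P_i$, then counting its arcs gives $k_1/d_1=k_2/d_2$. Coprimality forces $k_i=d_i$.

Let $G\subset\wh S$ be a regular neighborhood of $\Gamma$ together with the caps, and let $V$ be the closure of $\Sigma\setminus G$. Put $\delta(F)=|\partial F|-\chi(F)$. On surfaces without closed components, $\delta\ge0$, with equality exactly for unions of disks. Since $G$ is connected, Euler characteristics give $2g(S)=2g(G)+\delta(V)$.

Form an abstract surface $V'$ from $V$ by undoing the cut-and-paste along the circles. Then $\delta(V')=\delta(V)$. Let $R^\circ,T^\circ$ be $R,T$ cut along the arcs of $R\cap T$ only. Each thin rectangle has one lower side, so in $V'$ it is attached along just one side. The only upper arc seams joining two copies of pieces come from $R_a\cap T_b$. Thus $V'$ is the disjoint union of some disks, $a-1$ copies of $R^\circ$, $b-1$ copies of $T^\circ$, and a surface $V_0$. The surface $V_0$ is glued from one copy each of $R^\circ$ and $T^\circ$ along $m$ arcs, and does not depend on $a,b$. Therefore
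\begin{equation}\label{eq:defect}
2g(a\rho+b\tau)=\delta(V_0)+2g(G)+(a-1)\delta(R^\circ)+(b-1)\delta(T^\circ).
\end{equation}
In particular $2g(\beta)\ge\delta(V_0)$ for all primitive $\beta\in C$.

Now let $\alpha=a\rho+b\tau$ be exceptional with $g(\alpha)\neq1$. A sphere is norm-minimizing, so $g(\alpha)\ge2$. As $\Gamma\subset\mathcal U$, Lemma~\ref{lem:fill} applies with $\wh W=G$. So $G$ is planar, and all but one of the curves of $\partial V$ bound disk components of $V$. These disks contain no circle seams, so they are components of $V'$ too. Hence $V'$ has at most one component that is not a disk.

If $R^\circ$ has a component that is not a disk, then so does $V_0$, and this forces $a=1$. The same holds for $T^\circ$ and $b$. So the last three terms of \eqref{eq:defect} vanish, and $2g(\alpha)=\delta(V_0)\le2g(\beta)$ for primitive $\beta\in C$. The inequality passes to multiples because $g(k\beta)-1=k(g(\beta)-1)$.
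\end{proof}

This also recovers the range of coefficients found in \cite[Section 5]{miller}.

\begin{corollary}
In Theorem~\ref{thm:genus}, an exceptional class $\alpha=a\rho+b\tau\in C$ has $a+b\le|\lk|+1$.
\end{corollary}

\begin{proof}
The numbers $d_i=d_i(\alpha)$ are coprime divisors of $|\lk|$, so $d_1+d_2\le|\lk|+1$. If $g(\alpha)=1$, then $a+b\le x(\alpha)=d_1+d_2$. Otherwise $g(\alpha)\le g(\rho+\tau)$, and \eqref{eq:genus} gives $(a-1)x(\rho)+(b-1)x(\tau)\le d_1+d_2-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We build $X$ by gluing the top of a book of $I$-bundles to its bottom.

\subsection{The surface}
On a torus draw three parallel essential circles $\omega,\lambda,\gamma$, in this cyclic order. Remove two small disks centered on $\lambda$, which leaves two arcs $t_-,t_+$ of $\lambda$. Add handles (one-holed tori) $A_1,A_2,A_3$ between $\gamma$ and $\omega$, and a handle $A_4$ between $\lambda$ and $\gamma$. The result $S$ has genus $5$ and two boundary curves. We name the following subsets of $S$.
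\begin{itemize}[leftmargin=*]
\item $D$ is the annulus between $\omega$ and $\lambda$, and $U\supset D\cup A_4$ is the region between $\omega$ and $\gamma$ containing $t_\pm$.
\item $\Omega$ is a neighborhood of $A_1\cup A_3$ and an arc joining them, lying between $\gamma$ and $\omega$.
\item $\Omega'$ is a neighborhood of $A_2\cup A_4$ and an arc joining them across $\gamma$, disjoint from $\Omega$ and $D$.
\item $\gamma'$ is a nonseparating curve in $A_1$.
\item $W_\pm$ is a thin neighborhood of $\partial S\cup t_\pm$, a pair of pants.
\item $J=S\setminus(W_-\cup\nu(\gamma))$ and $J'=S\setminus(W_+\cup\nu(\gamma'))$.
\end{itemize}
Both $\Omega$ and $\Omega'$ have genus two and connected boundary. Let $c_1$ be the boundary curve of $W_-$ in the interior of $S$. The boundary curves of $J$ are $c_2$ (the side of $\gamma$ away from $U$), $c_3$ (the side of $\gamma$ in $U$), and $c_4$ (a copy of $c_1$).

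The surfaces $J\cap U$ and $J'\cap\Omega$ have genus one and three boundary curves. The surfaces $J\setminus U$ and $J'\setminus\Omega$ have genus three and two boundary curves. By the classification of surfaces there is an orientation-preserving homeomorphism $\varphi\colon J\to J'$ with
\begin{gather*}
\varphi(J\cap U)=J'\cap\Omega,\qquad\varphi(\omega)=\partial\Omega,\qquad\varphi(\Omega)=\Omega',\\
\varphi(A_1)=A_2,\qquad\varphi(A_3)=A_4,\qquad\varphi(A_4)=A_3.
\end{gather*}
It takes $c_2$ to the interior boundary curve of $W_+$, and $c_3,c_4$ to the two sides of $\gamma'$.

Put $A_0=\varphi(A_2)$, a handle disjoint from $\Omega\cup\Omega'$. Then $H_1(\wh S)$ is the orthogonal sum of the $H_1(A_j)$, $0\le j\le4$, and $[\gamma]$ is a primitive element of $H_1(A_0)$. Adjust $\varphi$ on $A_2$ and on $A_3$ so that $\gamma$ and $\varphi^2(\gamma')$ form a basis of $H_1(A_0)$, and so that $\varphi^2|_{A_3}$ is the monodromy of the trefoil.

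\subsection{The manifold}
Attach $W_-\times I$ and $J\times I$ to a solid torus $B$ by gluing $c_1\times I,\dots,c_4\times I$ to four parallel longitudinal annuli, in this cyclic order. Do this so that the result $M$ is oriented and the four remaining annuli of $\partial B$ join
\[c_1\times1\text{ to }c_2\times1,\quad c_2\times0\text{ to }c_3\times0,\quad c_3\times1\text{ to }c_4\times1,\quad c_4\times0\text{ to }c_1\times0.\]
The bottom of $M$ is $S$. Identify the top with $S$ using $\varphi$ on $J\times1$, and on $W_-\times1$ an orientation-preserving homeomorphism $W_-\to W_+$ that preserves each curve of $\partial S$ and takes $t_-$ to $t_+$. Gluing top to bottom gives an oriented manifold $X$ with two boundary tori and $X|S=M$. Put $\alpha=[S]$.

\begin{lemma}
$S$ is norm-minimizing, so $x(\alpha)=10$. The surface $\wh S$ is not norm-minimizing.
\end{lemma}

\begin{proof}
Surger a cross-section $F$ so that it meets the annuli $c_j\times I$ in core circles. These annuli are $\pi_1$-injective on both sides, so cutting $F$ along them creates no disks. A surface separating the ends of a product $Q\times I$ has $\chi^+\ge\chi^+(Q)$, since a fiber of $Q\times S^1$ realizes the norm. So $\chi^+(F)\ge\chi^+(J)+\chi^+(W_-)=9+1$, and Lemma~\ref{lem:cross} applies.

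In $\wh X$, the nonseparating curve $\gamma$ is parallel through $B$ to the boundary of the disk $\wh W_-\times\frac12$. So $\wh S$ compresses to a surface of genus four.
\end{proof}

\begin{lemma}
$X$ is the exterior of a link with $|\lk|=1$ in an integer homology sphere.
\end{lemma}

\begin{proof}
The group $H_1(\wh X|\wh S)$ is generated by $H_1(J)$, the core of $B$, and two loops through $B$. The core is parallel to $\gamma$, and the loops can be taken dual to $\gamma$ in the bottom and to $\gamma'$ in the top. So $H_1(\wh X)$ is generated by $H_1(\wh S)$ and a loop crossing $\wh S$ once.

In $H_1(\wh X)$ we have $\gamma=\gamma'=0$, since both curves are parallel to the core of $B$, and $u=\varphi_*u$ for $u\in H_1(J)$. These relations kill $H_1(A_0)$, and hence $H_1(A_2)$ and $H_1(A_1)$. They also kill $H_1(A_3)$ and $H_1(A_4)$, because $1-\varphi^2_*$ is invertible on $H_1(A_3)$. Thus $H_1(\wh X)\cong\Z$, generated by the core of either filling solid torus.

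The kernel of $H_1(X)\to H_1(\wh X)$ is generated by the two curves of $\partial S$, whose sum is zero. So each $H_1(P_i)\to H_1(X)$ is onto. It is an isomorphism because $b_1(X)\ge2$. Now fill $P_1$ and $P_2$ along slopes that form a basis of $H_1(X)$.
\end{proof}

\subsection{The face}
Orient $\omega$ as part of $\partial U$. Orient $t_\pm$ to run from the same curve of $\partial S$ to the other, so that $\partial D=\omega+t_--t_+$ modulo $\partial X$. The vertical disk $t_-\times I$ and the vertical annuli $\omega\times I$ and $\partial\Omega\times I$ in $M$ can be oriented to have boundaries $t_+-t_-$, $\partial\Omega-\omega$ and $\partial\Omega'-\partial\Omega$. So we have relative cycles
\[z=D-\Omega+(t_-+\omega)\times I,\qquad z_0=\Omega-\Omega'+\partial\Omega\times I,\]
and $z_0$ is, up to sign, the boundary of $\Omega\times I$. Put
\[\beta=\alpha+[z],\qquad\rho=\alpha-[z],\qquad\tau=\alpha+2[z].\]
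On $P_1$ the curve $\partial z$ has intersection number $\pm1$ with $\partial S$, so $\alpha$ and $\beta$ are primitive. With $S_0=S-D-\Omega-\Omega'$, the classes $\rho$ and $\tau$ are represented by
\begin{align*}
S-z&=S_0+2\Omega+\Omega'-(t_-+\omega)\times I,\\
S+2z+z_0&=S_0+3D+(2t_-+2\omega+\partial\Omega)\times I.
\end{align*}

The sheets in these cycles meet only along the disjoint curves $t_\pm,\omega,\partial\Omega,\partial\Omega'$. Taking parallel copies of the sheets and joining them along these curves turns each cycle into an embedded surface. The areas of $S_0,D,\Omega,\Omega'$ are $3,1,3,3$, and the vertical sheets have area $0$. So neither surface has a sphere or disk component, and
\[x(\rho)\le3+6+3=12,\qquad x(\tau)\le3+3=6.\]
Since $3\alpha=2\rho+\tau$ and $x(3\alpha)=30$, both bounds are equalities and $x$ is linear on the cone spanned by $\rho$ and $\tau$. Both $\alpha$ and $\beta=(\rho+2\tau)/3$ lie in its interior, and $x(\beta)=8$. Here $m=1$, so \eqref{eq:genus} gives $g(\alpha)=5$ and $g(\beta)=4$.

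It remains to see that $x$ is nondegenerate. The products $A_3\times I$ and $A_4\times I$ join up to form a trefoil exterior $\Theta\subset X$. Its boundary is incompressible: a compressing curve would have intersection number zero with $S$, so would be parallel to $\partial A_3$, which is essential in the incompressible surface $S$. Hence any surface in $X$ can be surgered so that cutting it along $\partial\Theta$ creates no disks, and restriction to $\Theta$ does not increase the norm.

Our surface for $\tau$ misses $\Theta$, while $S$ meets $\Theta$ in two fibers. So $x(u\alpha+w\tau)\ge2|u|$ for integers $u,w$, and hence for all real $u,w$. Also $x(w\tau)=6|w|$. Thus $x$ is nondegenerate, and Theorem~\ref{thm:example} is proved.\qed

\begin{remark}
The step of \cite{miller} that fails here is in Section 5.3 of that paper, where a subsurface of one sum $aR+bT$ is taken to reappear in all the others. When $R\cap T$ contains circles, the way pieces are joined across them depends on $a$ and $b$. The proof of Theorem~\ref{thm:finite} never compares two different sums, so it is unaffected.
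\end{remark}

\end{document}
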